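\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb Z_{\ge0}}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\Bbbk}\newcommand{\K}{\mathbb K}
\newcommand{\bi}{{\bf i}}\newcommand{\bm}{{\bf m}}\newcommand{\bw}{{\bf w}}
\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Top}{top}\DeclareMathOperator{\Bot}{bot}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmB}{Theorem 2}
\newtheorem*{corA}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

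\title[Bott-Samelson varieties and potentials]{Newton-Okounkov bodies for
Bott-Samelson varieties and potentials for arbitrary line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Bott-Samelson variety of dimension $r$ carries $r!$ flags, obtained by
intersecting its boundary divisors in some order. For each of these flags and
each line bundle, nef or not, we determine the values of the global sections.
They are the lattice points of a polytope whose linear inequalities are read off
from an explicit Laurent polynomial on the Langlands dual side. This holds for all
words, all Kac-Moody groups and all characteristics. One of the flags gives
Fujita's generalized string polytopes. As an application, all the global value
semigroups are finitely generated and saturated; for the vertical flag this
answers a question of Merz, Schmitz and Sepp\"anen.
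\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Newton-Okounkov bodies go back to Okounkov \cite{O}, and their general theory is
due to Kaveh-Khovanskii \cite{KK} and Lazarsfeld-Musta\c{t}\u{a} \cite{LM}. A flag
of subvarieties of a projective variety, or a valuation of full rank, assigns a
lattice point to each nonzero section of a line bundle. These points form a
semigroup, and the body records its asymptotic shape. If the semigroup of an ample
line bundle is finitely generated and saturated, then the variety degenerates to a
normal toric variety \cite{A}. Neither property is automatic, and it is harder
still to control all line bundles at once.

Representation theory supplies basic examples. Kaveh \cite{Kav} realized string
polytopes as Newton-Okounkov bodies. Fujita \cite{F} extended this to the
Bott-Samelson variety of an arbitrary word in a complex semisimple group. For a
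\emph{globally generated} line bundle and \emph{one} valuation $v_\bi$, he
identified the values with the lattice points of a generalized string polytope,
which he described by \emph{piecewise-linear} inequalities. In this paper we treat
all line bundles and $r!$ valuations, and we obtain linear inequalities.

Let $G$ be a simply-connected Kac-Moody group over an algebraically closed field
$\kk$ of any characteristic, with simple roots $\alpha_i$, $i\in I$. A word
$\bi=(i_1,\dots,i_r)\in I^r$ defines a Bott-Samelson variety $Z_\bi$, whose line
bundles $\cL_\bm$ are indexed by $\bm\in\Z^r$. The globally generated ones are those
with $\bm\in\N^r$. Deleting the $k$-th letter gives a divisor $X_k\subset Z_\bi$.
Each ordering $\pi=(\pi_1,\dots,\pi_r)$ of $\{1,\dots,r\}$ defines a flag
\[
Z_\bi\supset X_{\pi_1}\supset X_{\pi_1}\cap X_{\pi_2}\supset\cdots,
\]
and hence a valuation $\nu_\pi$. The flags for $(r,\dots,1)$ and $(1,\dots,r)$ are
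known as the \emph{horizontal} and the \emph{vertical} flag.

In Section 3 we attach to $(\bi,\pi)$ a Laurent polynomial $W_{\bi,\pi}$ in
variables $Q_1,\dots,Q_r,\zeta_1,\dots,\zeta_r$. It is computed by $r$ successive
Gaussian decompositions of rank one in the Langlands dual group. Put
\[
\cP_{\bi,\pi}(\bm):=\{a\in\R^r\mid u\cdot\bm+u'\cdot a\ge0
\text{ for every monomial }Q^u\zeta^{u'}\text{ of }W_{\bi,\pi}\}.
\]

\begin{thmA}
For every word $\bi\in I^r$, every ordering $\pi$ and every $\bm\in\Z^r$,
\[
\nu_\pi\bigl(H^0(Z_\bi,\cL_\bm)\setminus\{0\}\bigr)=\cP_{\bi,\pi}(\bm)\cap\Z^r .
\]
\end{thmA}

\begin{corA}
The global value semigroup
$\{(\bm,\nu_\pi(\sigma))\mid\bm\in\Z^r,\ 0\ne\sigma\in H^0(Z_\bi,\cL_\bm)\}$ is
finitely generated and saturated, and its semigroup algebra is Gorenstein. The
Newton-Okounkov body of $\cL_\bm$ is the rational polytope $\cP_{\bi,\pi}(\bm)$.
The dimension of $H^0(Z_\bi,\cL_\bm)$ is its number of lattice points, and so does
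not depend on the characteristic.
\end{corA}

We also get a cancellation-free character formula for the sections of any line
bundle on a Schubert variety, dominant or not (Corollary \ref{cor:schubert}). The
second theorem says that one basis serves all the line bundles and valuations, and
it relates Theorem 1 to \cite{F}.

\begin{thmB}
The coordinate ring of the cell $Z_\bi\setminus\bigcup_kX_k$ has a basis
$\{\theta_c\mid c\in\N^r\}$ with the following properties for every $\bm\in\Z^r$.
\begin{enumerate}
\item The $\theta_c$ that extend to sections of $\cL_\bm$ form a basis of
$H^0(Z_\bi,\cL_\bm)$, and each $\nu_\pi$ takes distinct values on them.
\item On these sections $-v_\bi=\nu_{(r,\dots,1)}$. Hence
$-v_\bi(H^0(Z_\bi,\cL_\bm)\setminus\{0\})=\cP_{\bi,(r,\dots,1)}(\bm)\cap\Z^r$.
\end{enumerate}
In particular, in the setting of \cite{F} the generalized string polytope equals
$\cP_{\bi,(r,\dots,1)}(\bm)$.
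\end{thmB}

The proofs use neither quantum groups nor crystals. A Frobenius splitting produces
functions with the smallest possible Newton polytopes (Section 4). Certain faces of
these polytopes are polytopes of the same kind for shorter words (Section 5), and
the resulting recursion is the tropicalization of one in the dual group (Section 6).

We close with the relation to other work. Harada-Yang \cite{HY} treated the
horizontal flag under a condition on $(\bi,\bm)$. Fujita-Oya \cite{FO} compared
highest and lowest term valuations on Schubert varieties, and Fujita-Lee-Suh
\cite{FLS} carried \cite{F} over to flag Bott-Samelson varieties. For reduced words,
Schmitz-Sepp\"anen \cite{SS} proved that the global body of the vertical flag is
rational polyhedral. Also for reduced words, Merz-Schmitz-Sepp\"anen
\cite[Theorem C]{MSS} state that the global semigroup of the horizontal flag is
finitely generated. They leave the vertical flag open, and obtain saturation only
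under a further hypothesis. Their argument, in the arXiv version, uses the
assertion that movable divisors on $Z_\bi$ are nef. Example \ref{ex:movable} shows
that this assertion fails; the Corollary proves their finite generation statement
without it.

Several ideas below are borrowed. Describing such cones by tropicalizing functions
on a dual space is due to Berenstein-Zelevinsky \cite{BZ} and Berenstein-Kazhdan
\cite{BK}; see also \cite{GHKK,RW}. The piecewise-linear map of Proposition
\ref{prop:top} occurs in \cite[\S5.2]{F}, following Littelmann \cite{Lit}. Charts
obtained by opening crossings are taken from the theory of braid varieties
\cite{CGGS}, and our functions $d_k$ are cluster variables on a double
Bott-Samelson cell \cite{SW}. The splitting is that of Mehta-Ramanathan \cite{MR}.
In characteristic zero, bases adapted to many valuations at once are known to exist
in great generality, by Cheung-Magee-Mandel-Muller \cite{CMMM} and Blum-Liu
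\cite{BL}. Moreover, \cite{CMMM} gives a general polyhedral description of sections
on compactified cluster varieties in terms of theta functions. Section 4 is an
independent proof, in every characteristic, of the existence statement that we need.

\section{Newton-Okounkov bodies}

\subsection{Bott-Samelson varieties}
We refer to \cite{Kum,Mat} for Kac-Moody groups and their Bott-Samelson varieties,
and to \cite[Chapter 2]{BrK} for the semisimple case. The Cartan matrix need not be
symmetrizable. All objects in this section are defined over $\Z$.

Let $\Lambda$ be the weight lattice, $h_i$ the simple coroots, $\varpi_i$ the
fundamental weights, and $\rho=\sum_i\varpi_i$. Let $T\subset B\subset P_i$ be the
torus, the Borel subgroup and the minimal parabolic subgroups. Denote by $x_i(t)$,
$y_i(t)$, $t^{h_i}$, $b_i(z)$ the images of
\[
\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad
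\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\quad
\begin{pmatrix}z&-1\\1&0\end{pmatrix}
\]
under $SL_2\to P_i$. For $z\neq0$ we have
\begin{equation}\label{eq:gauss}
b_i(z)=y_i(1/z)\,z^{h_i}\,x_i(-1/z).
\end{equation}
Let $v_{\varpi_i}$ be the highest weight vector of the Weyl module of weight
$\varpi_i$, and $v'_{\varpi_i}$ its image under the $i$-th lowering operator. Let
$\eta_i,\eta_i'$ be the weight functionals dual to these vectors. The two vectors
span a $P_i$-stable plane, on which $SL_2$ acts in the standard way.

For $\mu\in\Lambda$, let $\Delta_\mu$ be the principal minor, given on Gaussian
decompositions by $\Delta_\mu(u_-hu_+)=\mu(h)$. Thus
$\Delta_{\varpi_i}(g)=\eta_i(gv_{\varpi_i})$. If $\langle\mu,h_i\rangle=0$, then
$\Delta_\mu$ is a character of $P_i$ that is trivial on $SL_2$, and
$\Delta_\mu(gp)=\Delta_\mu(g)\Delta_\mu(p)$ for $p\in P_i$.

The Bott-Samelson variety $Z_\bi=(P_{i_1}\times\dots\times P_{i_r})/B^r$ is the
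quotient by the action $p\cdot b=(p_1b_1,b_1^{-1}p_2b_2,\dots,b_{r-1}^{-1}p_rb_r)$.
It is smooth and projective of dimension $r$. Let $k^+$ be the next position after
$k$ carrying the letter $i_k$, or $r+1$ if there is none. Let $k^-$ be the previous
such position, or $0$ if there is none.

For $\lambda=(\lambda_0,\dots,\lambda_r)\in\Lambda^{r+1}$, let $\cL_\lambda$ be the
line bundle whose local sections are the functions with
$\sigma(p\cdot b)=\prod_{k\ge1}\lambda_k(b_k)\,\sigma(p)$. The entry $\lambda_0$ only
serves to make formulas uniform. The bundle has the rational section
$\tau_\lambda=\prod_{k\ge1}\Delta_{\lambda_k}(p_1\cdots p_k)$. We identify
$\bm\in\Z^r$ with $(0,m_1\varpi_{i_1},\dots,m_r\varpi_{i_r})$. Then $\cL_\bm$ and
$\tau_\bm$ are the bundle and the section used in \cite{F}. By the property of
$\Delta_\mu$ above,
\begin{equation}\label{eq:class}
(\cL_\lambda,\tau_\lambda)\simeq(\cL_\bm,\tau_\bm),\qquad\text{where }
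m_k=\sum_{k\le l<k^+}\langle\lambda_l,h_{i_k}\rangle .
\end{equation}
If all $m_k>0$, then $\cL_\bm$ is ample. Indeed, it is the pullback of an ample
bundle under the injective morphism $p\mapsto([p_1\cdots p_kv_{\varpi_{i_k}}])_k$.

The divisor $X_k=\{p_k\in B\}$ is the Bott-Samelson variety of the word $\bi(k)$
obtained by deleting the $k$-th letter. It is the zero scheme of
$\xi_k=\eta'_{i_k}(p_kv_{\varpi_{i_k}})$. This is a section of the bundle with
$\lambda_{k-1}=\alpha_{i_k}-\varpi_{i_k}$, $\lambda_k=\varpi_{i_k}$ and all other
entries zero. We also use the section $\delta=\Delta_\rho(p_1\cdots p_r)$ of
$\cL_{(0,\dots,0,\rho)}$.

\subsection{Two charts}
There are two open immersions of $\kk^r$ into $Z_\bi$:
\[
t\mapsto(y_{i_1}(t_1),\dots,y_{i_r}(t_r)),\qquad
z\mapsto(b_{i_1}(z_1),\dots,b_{i_r}(z_r)).
\]
On the first, $\tau_\lambda=1$ and $\xi_k=t_k$. On the second, $\xi_k=1$, and its
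image is $Z_\bi\setminus\bigcup_kX_k$. The union of the two charts has a complement
of codimension at least two.

Put $g_k=b_{i_1}(z_1)\cdots b_{i_k}(z_k)$ and $d_k=\Delta_{\varpi_{i_k}}(g_k)$, with
$g_0=1$ and $d_0=1$. Then $\Delta_{\varpi_j}(g_k)=d_l$, where $l\le k$ is the last
position carrying $j$, or $0$ if there is none. Writing $i=i_k$, we have
\begin{align}
d_k&=z_kd_{k^-}+\eta_i(g_{k-1}v'_{\varpi_i}),\label{eq:d}\\
t_k^{-1}&=d_k\,\Delta_{\alpha_i-\varpi_i}(g_{k-1}).\label{eq:t}
\end{align}
The second formula follows by evaluating $\xi_k/\tau_\lambda$, for the $\lambda$
attached to $\xi_k$, in both charts. So the $d_k$ and the $t_k$ generate the same
group of monomials, and $\kk[z][d_1^{-1},\dots,d_r^{-1}]=\kk[t^{\pm1}]$. Set
\[
D=\Delta_\rho(g_r)=\prod_{k^+=r+1}d_k,\qquad A=\kk[z],\qquad A^\circ=A[D^{-1}],
\qquad d^\lambda=\prod_{k\ge1}\Delta_{\lambda_k}(g_k).
\]
The spectrum of $A^\circ$ is
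$\Omega_\bi=Z_\bi\setminus(\bigcup_kX_k\cup\{\delta=0\})$. We identify a section
$\sigma$ with the function $\sigma/\tau_\lambda$. Then
\begin{equation}\label{eq:sections}
V_\bi(\lambda):=H^0(\Omega_\bi,\cL_\lambda)=A^\circ/d^\lambda\subset\kk[t^{\pm1}],
\qquad H^0(Z_\bi,\cL_\lambda)=(A/d^\lambda)\cap\kk[t].
\end{equation}

\subsection{Lowest term valuations}
For $0\ne f\in\kk[t^{\pm1}]$, let $N(f)\subset\R^r$ be its Newton polytope. For a
translation-invariant total order $\prec$ on $\Z^r$, let $\nu_\prec(f)$ be the
smallest exponent of $f$. It depends only on $N(f)$. We write $\nu_\pi$ when $\prec$
compares $a_{\pi_1}$ first, then $a_{\pi_2}$, and so on. The entries
$a_{\pi_1},a_{\pi_2},\dots$ of $\nu_\pi(\sigma)$ are the successive orders of
vanishing along the flag of $\pi$. The \emph{Newton-Okounkov body} of $\cL_\bm$ is
the closure of
\[
\{\nu_\pi(\sigma)/n\mid n\ge1,\ 0\ne\sigma\in H^0(Z_\bi,\cL_{n\bm})\}.
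\]
We abbreviate $\nu=\nu_{(r,\dots,1)}$.

Order the monomials in $z$ lexicographically, comparing the exponent of $z_r$ first,
then that of $z_{r-1}$, and so on. Let $c(F)$ be the exponent of the largest
monomial of $F\in A\setminus\{0\}$, and extend $c$ additively to fractions. Define
$c(\lambda,a)\in\Z^r$ by
\[
c_k(\lambda,a)=\Bigl\langle\sum_{l\ge k}\lambda_l-\sum_{l>k}a_l\alpha_{i_l},\,
h_{i_k}\Bigr\rangle-a_k .
\]
For fixed $\lambda$, the map $a\mapsto c(\lambda,a)$ is a bijection of $\Z^r$.

\begin{lem}\label{lem:lead}
\begin{enumerate}
\item Let $v$ be a $B$-eigenvector of weight $\mu$ in a tensor product of Weyl
modules. The largest term of $b_{i_{j+1}}(z_{j+1})\cdots b_{i_k}(z_k)v$ is
$\prod_{j<l\le k}z_l^{\langle\mu,h_{i_l}\rangle}\cdot v$.
\item For $0\ne f\in V_\bi(\lambda)$, we have $c(d^\lambda f)=c(\lambda,\nu(f))$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:gauss}, $b_i(z)v=z^{\langle\mu,h_i\rangle}(v+O(z^{-1}))$, which gives
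(1). Hence
$c(\Delta_\mu(g_k))=(\langle\mu,h_{i_1}\rangle,\dots,\langle\mu,h_{i_k}\rangle,0,\dots,0)$
for all $\mu\in\Lambda$. With \eqref{eq:t} this gives
$c(d^\lambda t^a)=c(\lambda,a)$. The map $a\mapsto c(\lambda,a)$ reverses the
lexicographic order that reads the $r$-th entry first, and (2) follows.
\end{proof}

\section{Potentials for words}

\subsection{Basic definitions}
Let $\K=\R((\varepsilon))$, with its valuation $\val$. An element is positive if its
lowest coefficient is positive. In this section we work in the Kac-Moody group over
$\K$ of the dual root datum. Its torus is $T^\vee=\Lambda\otimes\K^\times$, its
simple coroots are the $\alpha_i$, and its simple roots are the characters $h_i$. We
write $\zeta^\mu=\mu\otimes\zeta$, so that
$h_i(\zeta^\mu)=\zeta^{\langle\mu,h_i\rangle}$. Here $x_i,y_i,b_i$ denote elements of
this group, and \eqref{eq:gauss} becomes
\[
b_i(w)=y_i(1/w)\,C_i(w),\qquad C_i(w):=w^{\alpha_i}x_i(-1/w).
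\]
Let $U^\pm$ be the two unipotent subgroups. Let $\chi_j^\pm:U^\pm\to\K$ be the
homomorphisms with $\chi^+_j(x_l(s))=\chi^-_j(y_l(s))=\delta_{jl}s$. Their kernels are
normalized by $b_j(0)$, and $b_j(w)=x_j(w)b_j(0)=b_j(0)y_j(-w)$. Therefore
\begin{equation}\label{eq:push}
\begin{aligned}
u\,b_j(w)&=b_j(w+\chi_j^+(u))\,u^*,&&u^*\in\ker\chi_j^+,&&\text{for }u\in U^+,\\
b_j(w)\,u&=u^*\,b_j(w-\chi_j^-(u)),&&u^*\in\ker\chi_j^-,&&\text{for }u\in U^-.
\end{aligned}
\end{equation}

A \emph{configuration} for $\bi$ is a tuple $\bw=(q_0,w_1,q_1,\dots,w_r,q_r)$ with
$q_l\in T^\vee$ and $w_k\in\K$. Put
$g(\bw)=q_0b_{i_1}(w_1)q_1\cdots b_{i_r}(w_r)q_r$. If $g(\bw)=u_-hu_+$ lies in
$U^-T^\vee U^+$, we define
\[
E_j(\bw)=-\chi_j^+(u_+),\qquad W(\bw)=\sum_{k=1}^rw_k+\sum_{j\in I}E_j(\bw).
\]
Let $\bw'$ be the configuration for $\bi'=\bi(r)$ obtained by forgetting $w_r$ and
$q_r$.

Suppose $w_k\ne0$, and let $i=i_k$. To \emph{open the $k$-th letter}, replace
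$b_i(w_k)$ by $y_i(1/w_k)w_k^{\alpha_i}x_i(-1/w_k)$ in $g(\bw)$. Then use
\eqref{eq:push} to move the first factor to the far left and the last factor to the
far right. What remains between them is a configuration $o_k\bw$ for $\bi(k)$. Its
torus entries are the old ones, with $q_{k-1},q_k$ merged into
$q_{k-1}w_k^{\alpha_i}q_k$. The remaining letters keep their indices. If $k<r$, then
\begin{equation}\label{eq:commute}
(o_k\bw)'=o_k(\bw'),\qquad E_{i_r}(o_k\bw)=E_{i_r}(\bw),
\end{equation}
where one side of the second equality is defined if and only if the other is. Indeed,
the element that emerges on the right lies in $\ker\chi^+_{i_r}$ by \eqref{eq:push}.

Opening adds to $w_j$ a polynomial over $\Q$ in $w_k^{-1}$, the characters of the
$q_l$, and the $w_l$ with $l$ strictly between $j$ and $k$. Such a triangular
substitution has an inverse of the same form. Now open the letters in the order
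$\pi_1,\dots,\pi_r$, and let $\zeta_k^\pi(\bw)$ be the value of the $k$-th coordinate
at the moment when it is opened. For fixed $q=(q_l)$, every point of $(\K^\times)^r$
equals $\zeta^\pi(\bw)$ for exactly one $\bw$. The $w_k$ are Laurent polynomials in
$\zeta^\pi$ and $q$. So are the $E_j(\bw)$, because opening all the letters produces
the Gaussian decomposition of $g(\bw)$.

\begin{defi}
Take $q_0=1$ and $q_k=Q_k^{-\varpi_{i_k}}$. The \emph{potential}
$W_{\bi,\pi}\in\Q[Q^{\pm1},\zeta^{\pm1}]$ is $W(\bw)$, written in the variables $Q_k$
and $\zeta_k=\zeta_k^\pi(\bw)$. We let $W^{\rm trop}_{\bi,\pi}(\bm,a)$ be the minimum
of $u\cdot\bm+u'\cdot a$ over its monomials $Q^u\zeta^{u'}$.
\end{defi}

\subsection{Some properties}
We call $\zeta=\zeta^{(r,\dots,1)}(\bw)$ the \emph{standard coordinates} of $\bw$, and
put
\[
\beta_k=\zeta_k^{-1}\,
h_{i_k}\bigl(q_k\,\zeta_{k+1}^{\alpha_{i_{k+1}}}q_{k+1}\cdots\zeta_r^{\alpha_{i_r}}q_r\bigr)^{-1}.
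\]

\begin{lem}\label{lem:standard}
A configuration has standard coordinates $\zeta\in(\K^\times)^r$ if and only if
\[
b_{i_k}(w_k)q_k\cdots b_{i_r}(w_r)q_r\in
U^-\,C_{i_k}(\zeta_k)q_k\cdots C_{i_r}(\zeta_r)q_r\qquad(1\le k\le r).
\]
In that case $E_j(\bw)=\sum_{i_k=j}\beta_k$.
\end{lem}

\begin{proof}
The condition for $k=r$ says that $w_r=\zeta_r$. Assume this, and open the last
letter. After cancelling the factor $q_r^{-1}x_{i_r}(-1/\zeta_r)q_r$ on the right,
the conditions for $k<r$ become the corresponding conditions for $o_r\bw$. The first
assertion follows by induction. Moving the torus factors to the left in the case
$k=1$ gives $u_+=x_{i_1}(-\beta_1)\cdots x_{i_r}(-\beta_r)$.
\end{proof}

Call $q$ \emph{positive} if all $q_l\in\Lambda\otimes\K_{>0}$. Call $\bw$
\emph{positive} if, in addition, its standard coordinates are defined and positive.
Put $\lambda(\bw)=(-\val q_l)_l\in\Lambda^{r+1}$. Then
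\begin{equation}\label{eq:valbeta}
\val\beta_k=c_k(\lambda(\bw),\val\zeta).
\end{equation}

\begin{lem}\label{lem:drop}
Let $q$ be positive, let $i=i_r$, and put $\Sigma_k=\sum_{l\ge k,\ i_l=i}\beta_l$.
\begin{enumerate}
\item If $\bw$ is positive, then $\bw'$ is positive, with standard coordinates
$\zeta_k'=\zeta_k\Sigma_k/\Sigma_{k+1}$.
\item The map $\zeta\mapsto(\zeta',\Sigma_1)$ is a bijection of $\K_{>0}^r$, and its
inverse is subtraction-free.
\item A configuration $\bw$ is positive if and only if $\bw'$ is positive and
$E_i(\bw)$ is defined and positive.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem:standard}, for $k<r$,
\[
b_{i_k}(w_k)q_k\cdots b_{i_{r-1}}(w_{r-1})q_{r-1}\in
U^-C_{i_k}(\zeta_k)q_k\cdots C_{i_{r-1}}(\zeta_{r-1})q_{r-1}\,y_i(-1/\zeta_r).
\]
Move the last factor to the left. It commutes with $x_j$ for $j\ne i$, and it is
rescaled by torus elements. A computation in $SL_2$ gives
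\[
C_i(\zeta)\,y_i(-s)=y_i\Bigl(\frac{-s}{\zeta(\zeta+s)}\Bigr)C_i(\zeta+s).
\]
Put $\gamma_k=h_i(q_k\zeta_{k+1}^{\alpha_{i_{k+1}}}\cdots\zeta_r^{\alpha_{i_r}}q_r)^{-1}$.
We claim that the factor arrives to the right of $C_{i_k}(\zeta_k)$ as
$y_i(-\gamma_k/\Sigma_{k+1})$. This holds for $k=r-1$. If $i_k\neq i$, the claim passes
to $k-1$ because $\Sigma_k=\Sigma_{k+1}$. If $i_k=i$, then $\gamma_k=\zeta_k\beta_k$.
So $\zeta_k$ is replaced by $\zeta_k\Sigma_k/\Sigma_{k+1}$, and the factor becomes
$y_i(-\gamma_k/(\zeta_k^2\Sigma_k))$. Moving it past $q_{k-1}$ gives the claim for
$k-1$. Now apply Lemma \ref{lem:standard} to $\bw'$.

(2) Let $\beta'_k$ be formed from $\zeta'$. Substitute
$\zeta_l'=\zeta_l\Sigma_l/\Sigma_{l+1}$ and $\Sigma_r=1/(h_i(q_r)\zeta_r)$. A
telescoping product gives
\begin{equation}\label{eq:betaprime}
\beta_k=h_i(q_r)\,\beta_k'\,\Sigma_k\Sigma_{k+1}\qquad(k<r,\ i_k=i).
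\end{equation}
Hence $\Sigma_{k+1}^{-1}=\Sigma_k^{-1}+h_i(q_r)\beta_k'$ if $i_k=i$, and
$\Sigma_{k+1}=\Sigma_k$ otherwise. These formulas recover all $\Sigma_k$, and then
$\zeta$, without subtraction. Conversely, start from any positive $\zeta'$ and
$\Sigma_1$, and define $\Sigma_k$ and $\zeta$ by the same formulas. Then
\eqref{eq:betaprime} holds again and gives $\beta_k=\Sigma_k-\Sigma_{k+1}$ for these
$k$, while $\beta_r=\Sigma_r$. This proves surjectivity.

(3) Necessity follows from (1) and $E_i(\bw)=\Sigma_1$. For sufficiency, apply
\eqref{eq:push} to $g(\bw)=g(\bw')b_i(w_r)q_r$. This shows that
\[
w_r=E_i(\bw')+\frac1{h_i(q_r)E_i(\bw)}.
\]
So $\bw$ is determined by $q$, $\bw'$ and $E_i(\bw)$. By (2), these data are realized
by a positive configuration.
\end{proof}

\begin{lem}\label{lem:positive}
Let $q$ be positive and $1\le k\le r$. Then $\bw$ is positive if and only if $w_k>0$
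and $o_k\bw$ is positive. Consequently, for any $\pi$, the configuration $\bw$ is
positive if and only if $\zeta^\pi(\bw)$ is defined and positive.
\end{lem}

\begin{proof}
For $k=r$ this is the definition. For $k<r$, use Lemma \ref{lem:drop} (3) for both
$\bw$ and $o_k\bw$, together with \eqref{eq:commute} and induction on $r$.
\end{proof}

\section{Extremal bases}

\begin{defi}
A nonzero $f\in V_\bi(\lambda)$ is \emph{extremal} if $N(f)\subset N(g)$ for every
nonzero $g\in V_\bi(\lambda)$ with $\nu(g)=\nu(f)$.
\end{defi}

Since $d^\lambda$ is a monomial in $t$, the element $f$ is extremal if and only if
$d^\lambda f$ is extremal in $A^\circ=V_\bi(0)$.

\begin{prop}\label{prop:exist}
For each $c\in\N^r$ there is an extremal element $\theta_c$ of $A^\circ$ with
$\theta_c\in A$ and $c(\theta_c)=c$.
\end{prop}

\begin{proof}
We may replace $\kk$ by its prime field. Indeed, expand an element of $A^\circ$ in a
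basis of $\kk$ over the prime field. Every component has its exponents among those of
the element, and some component has the same value of $\nu$.

Among the $\theta\in A$ with $c(\theta)=c$, choose one for which $\Pi=N(\theta)$ is
minimal under inclusion. Suppose that $F\in A^\circ$ satisfies $\nu(F)=\nu(\theta)$
and $\Pi\not\subset N(F)$. Then there is a linear form $\ell$ with
$\min_{N(F)}\ell>\min_\Pi\ell$. Let $\Pi'\subsetneq\Pi$ be the convex hull of the
lattice points of $\Pi$ at which $\ell>\min_\Pi\ell$. For all large $n$,
\begin{equation}\label{eq:mix}
\Bigl(\frac{n-1}n\,\Pi+\frac1n\,N(F)\Bigr)\cap\Z^r\subset\Pi'.
\end{equation}
This holds because the polytope on the left lies arbitrarily close to $\Pi$, and
$\ell>\min_\Pi\ell$ on it. It suffices to find $\theta'\in A$ with
$\nu(\theta')=\nu(\theta)$ and $N(\theta')\subset\Pi'$, since this contradicts the
choice of $\theta$.

First let the field be $\mathbb F_p$. Define a linear map $\varphi$ on
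$\mathbb F_p[t^{\pm1}]$ by $\varphi(t^a)=t^{a/p}$ if $a\in p\Z^r$, and
$\varphi(t^a)=0$ otherwise. Let $\Tr:A\to A$ send $z^a$ to
$\prod_kz_k^{(a_k+1)/p-1}$ if these exponents are integers, and to $0$ otherwise.
Extend it to fractions by $\Tr(G^pH)=G\Tr(H)$. The Cartier operator
$H\,dz\mapsto\Tr(H)\,dz$ on top forms does not depend on the coordinates
\cite[\S1.3]{BrK}. By \eqref{eq:t} and \eqref{eq:d},
\[
\bigwedge_kd\log t_k=\pm\bigwedge_kd\log d_k
=\pm\prod_k\frac{d_{k^-}}{d_k}\,dz=\pm\frac{dz}D .
\]
Hence $\varphi(H)=\Tr(D^{p-1}H)$, and $\varphi^e(H)=\Tr^e(D^{n-1}H)$ for $n=p^e$.
For large $e$ it follows that
\[
\theta':=\varphi^e(\theta^{n-1}F)\in A .
\]
The lowest exponent of $\theta^{n-1}F$ is $n\nu(\theta)$, so
$\nu(\theta')=\nu(\theta)$. By \eqref{eq:mix}, $N(\theta')\subset\Pi'$.

Now let the field be $\Q$. We may assume that $\theta$ and $F$ have integer
coefficients. Reduce them modulo a large prime $p$ and take $e=1$ above. This gives
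$\overline{\theta}'\in\mathbb F_p[z]$ with the two required properties. Over any field,
a function with exponents in $\Pi'$ is a polynomial in $z$ of bounded degree divided
by a fixed power of $d_1\cdots d_r$. So the polynomials in $z$ with exponents in
$\Pi'$ have bounded degree, and they form the kernel of an integer matrix that does
not depend on the field. For large $p$, the kernel modulo $p$ is the reduction of the
integer kernel. Thus $\overline\theta'$ lifts to $\theta'\in\Z[z]$ with
$N(\theta')\subset\Pi'$. This lift has a nonzero coefficient at $\nu(\theta)$, which is
the smallest lattice point of $\Pi$. Hence $\nu(\theta')=\nu(\theta)$.
\end{proof}

Fix such elements $\theta_c$. The function $D$ is a monomial in $t$ and a unit of
$A^\circ$, and $c(D)=(1,\dots,1)$. For $c\in\Z^r\setminus\N^r$ we can therefore define
an extremal element $\theta_c=D^{-n}\theta_{c+(n,\dots,n)}$, choosing any large $n$.

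\begin{prop}\label{prop:basis}
Let $\prec$ be any translation-invariant total order on $\Z^r$.
\begin{enumerate}
\item The $\theta_c$ with $c\in\Z^r$ form a basis of $A^\circ$, and those with
$c\in\N^r$ form a basis of $A$. If $\theta_c$ occurs in the expansion of $F$, then
$N(\theta_c)\subset N(F)$.
\item The values $\nu_\prec(\theta_c)$ are distinct.
\item If $f,g\in V_\bi(\lambda)$ satisfy $\nu_\prec(f)=\nu_\prec(g)$ and $f$ is
extremal, then $N(f)\subset N(g)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The $\theta_c$ have distinct values of $\nu$, so they are independent. Given
$F\neq0$, subtract the multiple of $\theta_{c(F)}$ that removes the lowest term. By
extremality, all exponents stay in $N(F)$, so this process ends after finitely many
steps. If $F\in A$, it stays in $A$.

(2) If two basis elements had the same value $a$, then some combination of them with
nonzero coefficients would have a Newton polytope not containing $a$. This
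contradicts (1).

(3) We may assume $\lambda=0$. Then $N(f)=N(\theta_c)$ for $c=c(f)$. By (2),
$\nu_\prec(g)$ is the value of a basis element occurring in $g$, and this element
must be $\theta_c$. Now apply (1).
\end{proof}

\section{Restrictions to shorter words}

For $0\neq f\in\kk[t^{\pm1}]$, let $\ord_kf$ be the lowest exponent of $t_k$, and let
$\Bot_kf$ be the coefficient of that power. Let $\deg f$ be the highest exponent of
$t_r$, and let $\Top f$ be the coefficient of that power. The map
\[
\nu^{\rm top}(f)=(\nu(\Top f),\deg f)\in\Z^r
\]
is $\nu_\prec$ for a suitable order. For $n\in\Z$ put
\[
\lambda(k,n)=(\lambda_0,\dots,\lambda_{k-2},\ \lambda_{k-1}+\lambda_k-n\alpha_{i_k},\
\lambda_{k+1},\dots,\lambda_r),\qquad\lambda'=(\lambda_0,\dots,\lambda_{r-1}).
\]

\begin{lem}\label{lem:bot}
The map $\Bot_k$ sends $\{f\in V_\bi(\lambda)\mid\ord_kf=n\}$ onto
$V_{\bi(k)}(\lambda(k,n))\setminus\{0\}$. It sends extremal elements to extremal
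elements.
\end{lem}

\begin{proof}
Let $\Omega^{(k)}=Z_\bi\setminus(\bigcup_{j\ne k}X_j\cup\{\delta=0\})$. We first show
that it is affine. By \eqref{eq:class}, the divisor
$\sum_{j\le r}n_jX_j+n_{r+1}\operatorname{div}\delta$ has the class $\bm$ with
\[
m_j=n_j+n_{j^+}+\sum_{j<l<j^+}\langle\alpha_{i_l},h_{i_j}\rangle\,n_l .
\]
Choose $n_k=0$ and
$0<n_{k+1}\ll\dots\ll n_{r+1}\ll n_{k-1}\ll\dots\ll n_1$. If $j\ge k$, then $n_{j^+}$
dominates the sum over $l$. If $j<k$, then $n_j$ does. So all $m_j>0$, and
$\Omega^{(k)}$ is the complement of an ample divisor.

We have $\Omega^{(k)}\setminus X_k=\Omega_\bi$ and
$\Omega^{(k)}\cap X_k=\Omega_{\bi(k)}$. A section $\sigma$ over $\Omega_\bi$ has order
at least $n$ along $X_k$ if and only if $\sigma/\xi_k^n$ is regular on
$\Omega^{(k)}$. The restriction of $\sigma/\xi_k^n$ to $X_k$ is then a section of
$\cL_{\lambda(k,n)}$. In the $t$-chart it is the coefficient of $t_k^n$. Restriction
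is surjective because $\Omega^{(k)}$ is affine. This proves the first assertion.

Let $f$ be extremal with $\ord_kf=n$, and let $g'\in V_{\bi(k)}(\lambda(k,n))$ satisfy
$\nu(g')=\nu(\Bot_kf)$. Choose $g\in V_\bi(\lambda)$ with $\ord_kg=n$ and
$\Bot_kg=g'$. Proposition \ref{prop:basis} (3), for the order that compares $a_k$
first and then follows $\nu$, gives $N(f)\subset N(g)$. Passing to the faces $a_k=n$
gives $N(\Bot_kf)\subset N(g')$.
\end{proof}

\begin{lem}\label{lem:top}
If $f\in V_\bi(\lambda)$ is extremal, then $\Top f$ is an extremal element of
$V_{\bi'}(\lambda')$, and $\ord_k\Top f=\ord_kf$ for all $k<r$.
\end{lem}

\begin{proof}
Let $i=i_r$, and let $A'^\circ$ be the ring $A^\circ$ of the word $\bi'$. Every
$\Delta_\mu(g_r)$ is a unit of $A^\circ$, and every $\Delta_\mu(g_{r-1})$ is a unit of
$A'^\circ$. By \eqref{eq:d} and \eqref{eq:t},
$A^\circ[d_{r^-}^{-1}]=A'^\circ[d_r^{\pm1}]=A'^\circ[t_r^{\pm1}]$. Hence
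\[
V_\bi(\lambda)[d_{r^-}^{-1}]=V_{\bi'}(\lambda')[t_r^{\pm1}],
\]
and $\Top f\in V_{\bi'}(\lambda')$.

By \eqref{eq:t}, $t_r^{-1}$ is the product of $d_{r^-}$ and a unit of $A^\circ$. The
ring $A^\circ$ also contains
\[
s:=\eta_i'(g_rv_{\varpi_i})/d_r=\sum_{i_l=i}t_l,
\]
where the last equality is obtained by evaluating in the $t$-chart. So for
$0\ne g'\in V_{\bi'}(\lambda')$ and large $n$, the element
$g=t_r^{-n}s^{\,n+\deg f}g'$ lies in $V_\bi(\lambda)$. It satisfies
\[
\deg g=\deg f,\qquad\Top g=g',\qquad\ord_kg=\ord_kg'\quad(k<r).
\]
If $\nu(g')=\nu(\Top f)$, then $\nu^{\rm top}(g)=\nu^{\rm top}(f)$, and
$N(f)\subset N(g)$ by Proposition \ref{prop:basis} (3). Passing to faces shows that
$\Top f$ is extremal. Taking $g'=\Top f$ gives
$\ord_kf\ge\ord_kg=\ord_k\Top f$. The opposite inequality is clear.
\end{proof}

\begin{prop}\label{prop:top}
Let $f\in V_\bi(\lambda)$ be extremal. Put $i=i_r$, $a=\nu(f)$, $c=c(\lambda,a)$ and
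$M_k=\min\{c_l\mid l\ge k,\ i_l=i\}$. Then
\[
\nu(\Top f)=(a_k+M_k-M_{k+1})_{k<r},\qquad\deg f=\langle\lambda_r,h_i\rangle-M_1 .
\]
\end{prop}

\begin{proof}
Put $\kappa=\nu^{\rm top}-\nu$. This map is additive on products, and it vanishes on
monomials in $t$ and on functions not involving $t_r$. Let $e_1,\dots,e_r$ be the unit
vectors. Since $a_r+M_r=\langle\lambda_r,h_i\rangle$, the assertion is
\begin{equation}\label{eq:kappa}
\kappa(f)=\sum_{k<r}(M_{k+1}-M_k)(e_r-e_k).
\end{equation}
Both sides are unchanged when $f$ is multiplied by $d^\lambda$ or by $D$. So we may
assume that $\lambda=0$ and $f=\theta_c$ with $c\in\N^r$. We will construct one
polynomial $F_c$ that satisfies \eqref{eq:kappa}, and compare it with $\theta_c$.

Write $v=v_{\varpi_i}$, $v'=v'_{\varpi_i}$ and $\eta=\eta_i$. For $j<r$ with $i_j=i$,
put
\[
h=b_{i_{j+1}}(z_{j+1})\cdots b_{i_{r-1}}(z_{r-1}),\qquad
\sigma_j=\eta(h\,b_i(z_r)v)\in A .
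\]
By Lemma \ref{lem:lead} (1), $c(\sigma_j)$ is the indicator vector of
$\{l>j\mid i_l=i\}$. By \eqref{eq:d},
\[
d_{r^-}\sigma_j=d_r\,\eta(hv)+R,\qquad
R=\eta(g_jhv)\,\eta(hv')-\eta(g_jhv')\,\eta(hv).
\]
Here $R$ is the value of $(\eta\circ g_j)\otimes\eta$ on
$h(v\otimes v'-v'\otimes v)$. The vector $v\otimes v'-v'\otimes v$ is a
$B$-eigenvector of weight $2\varpi_i-\alpha_i$. On it, this functional takes the value
$-\eta(g_jv')=d_{j^-}$. By Lemma \ref{lem:lead} (1),
\[
c(R)=c(d_{j^-})+\sum_{j<l<r}\langle2\varpi_i-\alpha_i,h_{i_l}\rangle e_l .
\]
It follows that
\[
c(R)-c(d_r\eta(hv))=-e_j-\sum_{j<l<r}\langle\alpha_i,h_{i_l}\rangle e_l-e_r
=c(t_r/t_j).
\]
The functions $d_{r^-}$, $R$, $\eta(hv)$ and $t_rd_r$ do not involve $t_r$. Therefore
\[
\kappa(\sigma_j)=\nu(R)-\nu(d_r\eta(hv))=e_r-e_j,
\]
by Lemma \ref{lem:lead} (2). Now define
\[
F_c=d_r^{M_1}\prod_{j<r,\ i_j=i}\sigma_j^{M_{j+1}-M_j}z_j^{c_j-M_j}
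\prod_{i_l\ne i}z_l^{c_l}\in A .
\]
Since $M_{l+1}=M_l$ for $i_l\ne i$, we have $c(F_c)=c$, and $F_c$ satisfies
\eqref{eq:kappa}. In particular, the $F_c$ with $c\in\N^r$ form a basis of $A$.

By \eqref{eq:valbeta}, the map $a\mapsto((a_k+M_k-M_{k+1})_{k<r},M_1)$ is obtained by
applying $\val$ to the map in Lemma \ref{lem:drop} (2). That map has a
subtraction-free inverse, so the values $\nu^{\rm top}(F_c)$ are distinct. The element
$F_c$ occurs in the expansion of $\theta_c$ in this basis. Hence
$\nu^{\rm top}(\theta_c)\preceq\nu^{\rm top}(F_c)$ in the order defining
$\nu^{\rm top}$. The inclusion $N(\theta_c)\subset N(F_c)$ gives the opposite
inequality. Thus $\kappa(\theta_c)=\kappa(F_c)$.
\end{proof}

\section{Main result}

The next theorem contains Theorem 1 and Theorem 2 (1).

\begin{thm}\label{thm:main}
Let $\bi\in I^r$, the ordering $\pi$ and $\bm\in\Z^r$ be arbitrary. Put
$f_c=\theta_c/d^\bm$ for $c\in\Z^r$.
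\begin{enumerate}
\item The map $c\mapsto\nu_\pi(f_c)$ is a bijection of $\Z^r$, and
\[
W_{\bi,\pi}^{\rm trop}(\bm,\nu_\pi(f_c))=\min\{c_1,\dots,c_r,\ord_1f_c,\dots,\ord_rf_c\}.
\]
\item The $f_c$ that lie in $H^0(Z_\bi,\cL_\bm)$ form a basis of this space, and
\[
\nu_\pi(H^0(Z_\bi,\cL_\bm)\setminus\{0\})=\cP_{\bi,\pi}(\bm)\cap\Z^r .
\]
\end{enumerate}
\end{thm}

We record the consequences first. Let $S_{\bi,\pi}\subset\Z^r\times\Z^r$ be the global
value semigroup.

\begin{cor}
\begin{enumerate}
\item The semigroup $S_{\bi,\pi}$ is the set of lattice points of the cone
$\{W^{\rm trop}_{\bi,\pi}\ge0\}$. In particular, it is finitely generated and
saturated.
\item The facets of this cone correspond bijectively to the vertices of the Newton
polytope of $W_{\bi,\pi}$, and $\kk[S_{\bi,\pi}]$ is Gorenstein.
\item The Newton-Okounkov body of $\cL_\bm$ is the possibly empty rational polytope
$\cP_{\bi,\pi}(\bm)$. It has $\dim H^0(Z_\bi,\cL_\bm)$ lattice points.
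\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from the theorem and Gordan's lemma. For (3), apply the theorem to
all $n\bm$. The polyhedron is bounded because each of its multiples has finitely many
lattice points.

For (2), define $\bm_0$ by $d^{\bm_0}=D/(t_1\cdots t_r)$, and put
$s_0=(\bm_0,(1,\dots,1))$. The elements $\theta_{c+(1,\dots,1)}/d^{\bm+\bm_0}$ and
$t_1\cdots t_r\,\theta_c/d^\bm$ have the same Newton polytope. So Theorem
\ref{thm:main} (1) gives
\[
W^{\rm trop}_{\bi,\pi}(s+s_0)=W^{\rm trop}_{\bi,\pi}(s)+1\qquad(s\in\Z^{2r}).
\]
Hence all vertices of the Newton polytope of $W_{\bi,\pi}$ pair to $1$ with $s_0$, and
they span the extremal rays of the dual cone. The interior lattice points of the cone
form $s_0+S_{\bi,\pi}$. This implies the Gorenstein property
\cite[Theorem 6.3.5]{BH}.
\end{proof}

\begin{cor}\label{cor:schubert}
Let $G$ be semisimple, $\bi$ a reduced word for $w$, and $\mu\in\Lambda$ any weight.
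Let $X(w)$ be the Schubert variety, and $\cL_\mu$ the line bundle on it that pulls back
to $\cL_{(0,\dots,0,\mu)}$. Put $m_k=\langle\mu,h_{i_k}\rangle$ if $k^+=r+1$, and
$m_k=0$ otherwise. Then, for every $\pi$ and in every characteristic,
\[
\operatorname{ch}H^0(X(w),\cL_\mu)^*=\sum_{a\in\cP_{\bi,\pi}(\bm)\cap\Z^r}
e^{\mu-a_1\alpha_{i_1}-\dots-a_r\alpha_{i_r}} .
\]
\end{cor}

\begin{proof}
The morphism $Z_\bi\to X(w)$ is birational and $X(w)$ is normal
\cite[Theorem 3.2.2]{BrK}. So pulling back identifies the spaces of sections. Now use
\eqref{eq:class} and the fact that $t^a\tau_{(0,\dots,0,\mu)}$ has weight
$-\mu+\sum_ka_k\alpha_{i_k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Say that a positive configuration $\bw$ with standard coordinates $\zeta$
\emph{represents} $f$ if $f$ is an extremal element of $V_\bi(\lambda(\bw))$ and
$\nu(f)=\val\zeta$. With $\lambda=\lambda(\bw)$, it represents $\theta_c/d^\lambda$ for
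$c=c(\lambda,\val\zeta)$. Put $i=i_r$. By \eqref{eq:valbeta}, Lemmas \ref{lem:drop} (1)
and \ref{lem:top}, and Proposition \ref{prop:top}, if $\bw$ represents $f$, then
\begin{equation}\label{eq:step}
\bw'\text{ represents }\Top f,\qquad\deg f=\langle\lambda_r,h_i\rangle-\val E_i(\bw).
\end{equation}
We claim that, for every $k$,
\begin{equation}\label{eq:claim}
\ord_kf=\val w_k,\qquad o_k\bw\text{ represents }\Bot_kf .
\end{equation}
Note that $o_k\bw$ is positive by Lemma \ref{lem:positive}, and that
$\lambda(o_k\bw)=\lambda(k,\val w_k)$. We use induction on $r$. For $k=r$, the claim
follows from the definitions and Lemma \ref{lem:bot}.

Let $k<r$. Lemma \ref{lem:top}, \eqref{eq:step} and the induction hypothesis give
$\ord_kf=\ord_k\Top f=\val w_k$. The first equality says that $f$ has a term with both
the lowest exponent of $t_k$ and the highest exponent of $t_r$. Hence
\[
\deg\Bot_kf=\deg f,\qquad\Top\Bot_kf=\Bot_k\Top f .
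\]
By induction and \eqref{eq:commute}, the last element is represented by
$o_k(\bw')=(o_k\bw)'$. Let $g$ be an element represented by $o_k\bw$. Apply
\eqref{eq:step} to $g$, and use $E_i(o_k\bw)=E_i(\bw)$. We obtain
$\nu^{\rm top}(g)=\nu^{\rm top}(\Bot_kf)$. By Lemma \ref{lem:bot}, both $g$ and
$\Bot_kf$ are extremal elements of $V_{\bi(k)}(\lambda(o_k\bw))$. So they have the same
Newton polytope, by Proposition \ref{prop:basis} (3). Thus $\nu(\Bot_kf)=\nu(g)$,
which proves \eqref{eq:claim}. Applying it to $\pi_1,\dots,\pi_r$ in turn gives
\begin{equation}\label{eq:nupi}
\nu_\pi(f)=\val\zeta^\pi(\bw).
\end{equation}

Now let $a\in\Z^r$. Take $Q_k$ and $\zeta_k^\pi$ to be positive real multiples of
$\varepsilon^{m_k}$ and $\varepsilon^{a_k}$. Choose the multiples generically, so that
$\val W_{\bi,\pi}(Q,\zeta^\pi)=W_{\bi,\pi}^{\rm trop}(\bm,a)$. The corresponding
configuration $\bw$ is positive by Lemma \ref{lem:positive}, and $\lambda(\bw)=\bm$. It
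represents some $f_c$, and $\nu_\pi(f_c)=a$ by \eqref{eq:nupi}. Together with
Proposition \ref{prop:basis} (2), this proves the bijectivity in (1). By Lemma
\ref{lem:standard},
\[
W(\bw)=\sum_kw_k+\sum_k\beta_k,
\]
and all the summands are positive. Their valuations are $\ord_kf_c$ and $c_k$, by
\eqref{eq:claim} and \eqref{eq:valbeta}. This proves (1).

By \eqref{eq:sections} and Proposition \ref{prop:basis} (1), the space
$H^0(Z_\bi,\cL_\bm)$ is spanned by the $f_c$ that it contains. These are the $f_c$ with
$c\in\N^r$ and $\ord_kf_c\ge0$ for all $k$. Their values are distinct, so (2) follows
from (1).
\end{proof}

\section{The highest term valuations}

The valuation $v_\bi$ of \cite{F} is defined as follows: $-v_\bi(f)$ is the largest
exponent of $f\in\kk[t^{\pm1}]$ for the lexicographic order that compares $a_1$ first.
For $F\in A$, let $c^*(F)$ be the exponent of the largest monomial in $z$ for the same
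order, and extend $c^*$ additively to fractions.

\begin{thm}\label{thm:high}
For every word $\bi$ and every $c\in\N^r$, we have $-v_\bi(\theta_c)=\nu(\theta_c)$ and
$c^*(\theta_c)=c$.
\end{thm}

Division by the monomial $d^\bm$ preserves the first equality, and the values of
$v_\bi$ on the basis are therefore distinct. So Theorem 2 (2) follows from Theorem
\ref{thm:main}. For $G$ semisimple, $\kk=\mathbb C$ and $\bm\in\N^r$, the generalized
string polytope is minus the Newton-Okounkov body of $v_\bi$ by
\cite[Theorem 1 (3)]{F}. Hence it equals $\cP_{\bi,(r,\dots,1)}(\bm)$.

The second valuation studied in \cite[Section 8]{F} is $-c^*$, since the coordinates
used there are the $z_k$ up to sign. Theorem \ref{thm:high} shows that the values of
$c^*$ on $d^\bm H^0(Z_\bi,\cL_\bm)$ are the images of the lattice points of
$\cP_{\bi,(r,\dots,1)}(\bm)$ under the unimodular map $a\mapsto c(\bm,a)$. Thus the
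comparison in \cite[Theorem 2]{F} extends to nonreduced words and to all line bundles.

\begin{proof}[Proof of Theorem \ref{thm:high}]
In this proof, all comparisons read the first entry first. By \eqref{eq:gauss},
\[
\eta_j\circ b_i(z)=z^{\langle\varpi_j,h_i\rangle}(\eta_j+O(z^{-1})).
\]
As in Lemma \ref{lem:lead}, it follows that $c^*(\Delta_\mu(g_k))=c(\Delta_\mu(g_k))$,
and hence that $c^*(t^a)=c(0,a)$. So $c^*(F)$ is the maximum of $c(0,a)$ over the
exponents $a$ of $F$. Since $N(\theta_c)\subset N(z^c)$, we get $c^*(\theta_c)\le c$.
Since $z^c$ occurs in $\theta_c$, equality holds. By Lemma \ref{lem:lead} (2), the
maximum is attained at $a=\nu(\theta_c)$.

The torus $T$ acts on $Z_\bi$ from the left. Each $z_k$ is an eigenfunction, and $t_k$
has weight $\alpha_{i_k}$. So $\sum_ka_k\alpha_{i_k}$ is constant on $N(z^c)$, and
hence on $N(\theta_c)$. For two exponents $a,\tilde a$ of $\theta_c$, it follows that
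\[
c_k(0,a)-c_k(0,\tilde a)=\Bigl\langle\sum_{l\le k}(a_l-\tilde a_l)\alpha_{i_l},
h_{i_k}\Bigr\rangle-(a_k-\tilde a_k).
\]
This vanishes before the first index $k$ with $a_k\ne\tilde a_k$, and equals
$a_k-\tilde a_k$ at that index. Therefore $\nu(\theta_c)$ is the largest exponent of
$\theta_c$.
\end{proof}

\appendix
\section{Examples of potentials}

For the horizontal flag we have $W=\sum_kw_k+\sum_k\beta_k$, and $w_k$ is obtained from
$\zeta_k$ by applying Lemma \ref{lem:drop} (1) a total of $r-k$ times.

\begin{ex}
For $SL_3$ and $\bi=(1,2,1)$, the horizontal and vertical potentials are
\begin{align*}
W_{\bi,(3,2,1)}&=\zeta_1+\zeta_2+\zeta_3+\frac{Q_1\zeta_2}{\zeta_3}
+\frac{Q_1Q_3\zeta_2}{\zeta_1\zeta_3^2}+\frac{Q_2\zeta_3}{\zeta_2}+\frac{Q_3}{\zeta_3},\\
W_{\bi,(1,2,3)}&=\zeta_1+\zeta_2+\zeta_3+\frac{Q_1\zeta_2}{\zeta_1}
+\frac{Q_1Q_2}{\zeta_1}+\frac{Q_2\zeta_3}{\zeta_2}+\frac{Q_3}{\zeta_3}.
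\end{align*}
The first gives the inequalities found in \cite[Appendix B]{F} for $\bm\in\N^3$. For
$\bm=(1,1,1)$, both polytopes have $13$ lattice points.
\end{ex}

\begin{ex}
For $SL_2$, the nonreduced word $\bi=(1,1,1)$ and $\pi=(2,1,3)$,
\[
W_{\bi,\pi}=\zeta_1+\zeta_2+\zeta_3+\frac{Q_1+Q_2}{\zeta_2}
+\frac{Q_1Q_2}{\zeta_1\zeta_2^2}+\frac{Q_3}{\zeta_3}.
\]
The polytope is given by $a\in\R^3_{\ge0}$, $a_2\le\min\{m_1,m_2\}$,
$a_1+2a_2\le m_1+m_2$ and $a_3\le m_3$. For $\bm\in\N^3$ it has $\prod_k(m_k+1)$
lattice points, in agreement with $Z_\bi\simeq(\mathbb P^1)^3$.
\end{ex}

\begin{ex}\label{ex:movable}
For $SL_4$ and the reduced word $\bi=(2,1,3)$,
\[
W_{\bi,(3,2,1)}=\zeta_1+\zeta_2+\zeta_3+\frac{Q_1\zeta_2\zeta_3}{\zeta_1}
+\frac{Q_2}{\zeta_2}+\frac{Q_3}{\zeta_3}.
\]
For $\bm=(-1,1,1)$, the lattice points are $(0,1,0)$, $(0,0,1)$, $(0,1,1)$ and
$(1,1,1)$. Here $d_k=z_k$, $t_2=z_1/z_2$ and $t_3=z_1/z_3$. So the sections $t_2$ and
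$t_3$ of $\cL_\bm$ become $z_3$ and $z_2$ in the $z$-chart. They have no common
divisor in either chart, and thus $\cL_\bm$ has no fixed component. On the other hand,
$\cL_\bm$ has degree $-1$ on the curve $X_2\cap X_3$. It is therefore movable but not
nef, contrary to \cite[Theorem A]{MSS}. In particular, Theorem 1 cannot be reduced to
the nef case by removing fixed components.
\end{ex}

\end{document}
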